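# The Genus of the String Realization of Discrete Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how many handles a string world sheet needs in order to realize a generic discrete conjugate net on a finite box. The answer is a closed formula with exactly three exceptional boxes. We also find the dimension of the family of nets of each genus, and show that every non-degenerate net is realized on a smooth compact world sheet.

## 1 Introduction

Soliton theory, string theory and discrete geometry meet in the Hirota bilinear difference equation. It generates the KP hierarchy [1, 2], and on a Riemann surface it becomes Fay's trisecant identity [3]. It also governs the discrete conjugate nets, which are lattices of planar quadrilaterals [4]. Starting from the KP description of conjugate nets [5], Saito [6] expressed their tangent vectors and rotation coefficients through string correlation functions. When the background is a compact Riemann surface, the correlation functions are theta functions and one obtains the algebro-geometric nets of [7, 8].

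These constructions lead from a world sheet to a net. They leave open which nets are reached, and at what genus. Converse existence results are known for the related theta function weights of dimer models, on periodic graphs [9] and on the Aztec diamond [10]. The closest sharp result is the interpolation theorem of Atanasov, Larson and Yang [11], extended by Larson and Vogt [12], which decides when a curve passes through given generic points. By the dictionary of §3, [11] settles our question for a net on a single elementary cube. A larger box prescribes osculating flags of high order, which those theorems do not cover.

The purpose of this paper is to settle the question for all boxes. For a box with sides $n_1,\dots,n_D$ put
$$N=\sum_\mu n_\mu,\qquad \delta=2\sum_{\mu<\nu}n_\mu n_\nu-N-2D+3. \tag{1}$$
We prove that a generic net is realized in genus $g$ if and only if $4g\ge\delta$. The only exceptions are the boxes $(1,1,1,1,1)$, $(2,1,1,1)$ and $(2,2,1)$, which need genus 3 instead of 2. The first of them is an exception found in [11]. Our proof rests on an expansion in small handles and does not use [11, 12].

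In §2 and §3 we set up the nets and the correlation functions. The theorems are stated in §4, where the main one is reduced to a problem about polynomials. That problem is solved in §5, and §6 completes the proofs.

## 2 Conjugate nets on a finite lattice

<u>Laplace equations and the lift</u> :

Let $B=\{q\in\mathbf Z^D: 0\le q_\mu\le n_\mu\}$, with $D\ge2$, $n_\mu\ge1$ and $N\ge3$. We work over $\mathbf C$. Consider a map $\mathbf x:B\to\mathbf P^M$ such that each elementary quadrilateral is planar and has no three vertices collinear. In homogeneous coordinates, each quadrilateral gives one linear relation with four nonzero coefficients. These relations are the discrete Laplace equations.

By induction on the distance from a vertex $q$, a scalar solution is determined by its $N+1$ values on the $D$ lattice lines through $q$. We call $\mathbf x$ a *net* if the solutions form a space of the full dimension $N+1$. This is the usual compatibility condition, expressed by the discrete Darboux equations [4].

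A basis of solutions defines a net spanning $\mathbf P^N=\mathbf P(W)$, where $W=\mathbf C^{N+1}$. This *lift* is unique up to $PGL(W)$, and $\mathbf x$ is a linear projection of it (compare [13]). Let $\mathcal N$ be the set of nets spanning $\mathbf P(W)$. A generic net in $\mathbf P^M$, $M\ge 2$, means a generic projection of a generic element of $\mathcal N$.

<u>Flags of a net</u> :

Let $j$ run from 1 to $2D$, and put
$$m_\mu=m_{D+\mu}=n_\mu,\qquad k(q)=(q_1,\dots,q_D,\,n_1-q_1,\dots,n_D-q_D).$$
For $\mathbf x\in\mathcal N$ and $0\le i\le n_\mu$ define
$$W_\mu^i=\mathrm{span}\{\mathbf x(q):q_\mu\ge i\},\qquad W_{D+\mu}^i=\mathrm{span}\{\mathbf x(q):q_\mu\le n_\mu-i\}.$$

**Lemma 1** : *The space $W_j^i$ has codimension $i$. These flags identify $\mathcal N$ with a nonempty Zariski open set in a product of $2D$ flag varieties. The group $PGL(W)$ acts freely on $\mathcal N$, and*
$$\dim\mathcal N-\dim PGL(W)=\delta+2D-3. \tag{2}$$

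*Proof.* The vertices on the lattice lines through $q$ form a basis of $W$. A sub-box containing $q$ is spanned by the basis vectors lying in it. This gives the codimensions, and also
$$\mathbf x(q)=\bigcap_j W_j^{k_j(q)}. \tag{3}$$

Conversely, take flags for which all the intersections (3) are lines. The quadrilaterals are then planar. For generic flags this holds because the four lines lie in a three-dimensional intersection of the same kind, and planarity is a closed condition. Non-collinearity and spanning are open conditions. When they hold, the flags of the resulting net are contained in the given ones, and so equal them. The polynomials $\prod_j(z-z_j)^{k_j(q)}$, with distinct $z_j$, give an example.

A linear map fixing every vertex is scalar on the span of each quadrilateral, hence on $W$. Finally,
$$\dim\mathcal N=\sum_j\sum_{i=1}^{m_j}(N+1-i)=N^2+N+2\sum_{\mu<\nu}n_\mu n_\nu,$$
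which gives (2). ∎

<u>Invariants</u> :

Choose linear forms $\omega_{j,0},\dots,\omega_{j,m_j-1}$ whose first $i$ members cut out $W_j^i$. On the set
$$\Omega=\Big\{k\in\mathbf Z^{2D}: 0\le k_j\le m_j,\ \sum_j k_j=N+1\Big\}$$
we have the determinants $[k]=\det(\omega_{j,a}:a<k_j)$, as in [14]. A different choice of forms multiplies $[k]$ by a gauge factor $\prod_jf_j(k_j)$.

Let $T_j$ raise $k_j$ by one. For $2\le p\le N-1$ consider the functionals of order $p$
$$\Lambda(f)=(T_{i_1}-T_{j_1})\cdots(T_{i_p}-T_{j_p})f\,(k^0),\qquad i_a\ne j_a. \tag{4}$$
Write $\nu_j$ for the number of times the index $j$ occurs. We require
$$\nu_j\le\min(m_j,p-1),\qquad 0\le k_j^0\le m_j-\nu_j,\qquad \sum_jk_j^0=N+1-p .$$
Every vector $\nu\geq0$ of sum $2p$ obeying the first inequality occurs. Indeed, list the indices in order with multiplicity, and pair the $a$-th with the $(a+p)$-th. A suitable $k^0$ exists because $N+1-p\le2N-2p$.

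The functional $\Lambda$ uses only points of $\Omega$. It kills each function of a single $k_j$, since some factor in (4) does not contain $j$. Hence $\exp\Lambda(\log[k])$ is a $PGL(W)$-invariant rational function on $\mathcal N$.

## 3 Strings on a Riemann surface

<u>Correlation functions</u> :

Let $C$ be a compact Riemann surface of genus $g$, with period matrix $\tau$, Abel map $A$, theta function $\theta$ and prime form $E$. The chiral correlation function of vertex operators with integer momenta $k_j$ at distinct points $z_j$ is [15]
$$F(k)=\theta\Big(\zeta+\sum_jk_jA(z_j)\Big)\prod_{i<j}E(z_i,z_j)^{k_ik_j}. \tag{5}$$
Here $\zeta\in\mathbf C^g$ belongs to the background, which absorbs the total momentum. Factors depending on one insertion only are omitted. On the sphere (5) becomes $F_0(k)=\prod_{i<j}(z_i-z_j)^{k_ik_j}$.

We use $2D$ punctures, which play the role of the string components in [6]. A lattice step in the direction $\mu$ moves a unit of momentum from $z_{D+\mu}$ to $z_\mu$. One more vertex, placed at $z$, gives up to normalization
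$$\psi_q(z)=\theta\Big(\zeta+A(z)+\sum_jk_j(q)A(z_j)\Big)\prod_jE(z,z_j)^{k_j(q)}. \tag{6}$$
This is the Baker–Akhiezer function of [7, 8].

All the $\psi_q$ have the same multipliers. They are therefore sections of one line bundle $L$ of degree $g+N$, and every such bundle occurs for some $\zeta$. By Riemann's theorem, $\psi_q\not\equiv0$ exactly when $H^0(L(-\sum k_j(q)z_j))$ is one-dimensional, and then $\psi_q$ spans that space.

We say that a net $\mathbf x$ is *realized in genus $g$* if $\mathbf x(q)=[\pi\psi_q]$ on $B$ for some such data and some linear map $\pi:H^0(L)\to\mathbf C^{M+1}$. Equivalently, each homogeneous coordinate of $\mathbf x$ is a fixed linear combination of the correlation functions (6) at finitely many points $z$.

<u>Osculating flags</u> :

**Lemma 2** : *If $\mathbf x$ is realized by $(C,z_j,L)$, then $q\mapsto[\psi_q]$ is its lift. Its flags in $W=H^0(L)$ are $W_j^i=H^0(L(-iz_j))$.*

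*Proof.* Since $\psi_q\not\equiv0$, the bundle $L(-\sum k_jz_j)$ has $h^1=0$ for $k=k(q)$, hence for every $k\le k(q)$. So $h^0(L)=N+1$, and the four sections of a quadrilateral lie in a three-dimensional space. Their linear relation projects to that of $\mathbf x$.

If $q_\mu\ge1$, then $\psi_q$ vanishes at $z_{D+\mu}$ to order exactly $n_\mu-q_\mu$. Otherwise it would be proportional to its neighbour with $q_\mu$ lowered by one. The $N+1$ sections along a monotone path across $B$ are therefore independent. The statement about flags follows by inclusion and equality of dimensions. ∎

Thus a net is realized exactly when its flags osculate a nonspecial curve of degree $g+N$ in $\mathbf P(W^*)$. If all $n_\mu=1$, this asks for a curve through $2D$ points, as in [11].

Let $\mathcal N_g\subset\mathcal N$ consist of the nets realized in genus $g$. It is the image of an open subset of the irreducible family of data $(C,z_j,L)$ together with a projective frame of $H^0(L)$. In particular it is constructible. Since $(C,z_j,L)$ has $4g+2D-3$ parameters, (2) gives
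$$\operatorname{codim}\mathcal N_g\ge\max(0,\delta-4g). \tag{7}$$

<u>The determinant formula</u> :

The expression $\theta(\zeta+\sum_aA(w_a))\prod_{a<b}E(w_a,w_b)$ is antisymmetric in $w_0,\dots,w_N$, and is a section of $L$ in each variable. It is therefore proportional to the determinant of a basis of $H^0(L)$ at these points. This is Fay's formula [3].

Let $k_j$ of the points tend to $z_j$, and take Taylor coefficients as the forms $\omega_{j,a}$. We find that $[k]=F(k)$ on $\Omega$, up to a gauge factor. Hence the invariants of §2 take the values $\exp\Lambda(\log F)$.

## 4 Genus of the string realization

**Theorem 1** : *For every box and every $g\ge0$,*
$$\operatorname{codim}\mathcal N_g=\max(0,\delta-4g),$$
*unless $g=2$ and the sides are $(1,1,1,1,1)$, $(2,1,1,1)$ or $(2,2,1)$ in some order. In those cases $\delta=8$ and the codimension is 1.*

A dense constructible set contains a Zariski open set. So the least genus of a generic net is $\lceil\delta/4\rceil$, or 3 for the exceptional boxes, whatever $M$ is. For an $n\times n$ square it is $n(n-1)/2$. For an $n\times n\times n$ cube it is $\lceil 3(n-1)(2n+1)/4\rceil$. Outside the exceptions, the theorem also shows that for $4g\le\delta$ a generic member of $\mathcal N_g$ determines $(C,z_j,L)$ up to finitely many choices.

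The second theorem needs no genericity.

**Theorem 2** : *Every net is realized in genus $3N^2+2N-2$.*

By (7), the main task is to bound $\dim\mathcal N_g$ from below.

<u>Expansion in small handles</u> :

Take a Schottky group whose $g$ generators have fixed points $x_h,y_h$ and small multipliers $\kappa_h$. The classical product formulas [16] give
$$e^{2\pi iA_h(z)}\simeq\frac{z-x_h}{z-y_h},\qquad e^{2\pi i\tau_{hh}}\simeq\kappa_h,\qquad E(z,z')\simeq z-z',$$
$$e^{2\pi i\tau_{hl}}\simeq K_{hl}:=\frac{(x_h-x_l)(y_h-y_l)}{(x_h-y_l)(y_h-x_l)}\qquad(h\ne l).$$
Here $\simeq$ means equality up to a factor which is holomorphic in all parameters near $\kappa=0$, and equals 1 at $\kappa=0$.

Replace $(\zeta_h,\kappa_h)$ by
$$\alpha_h=e^{\pi i\tau_{hh}+2\pi i\zeta_h},\qquad \beta_h=\kappa_h/\alpha_h .$$
The term $a\in\mathbf Z^g$ of the theta series carries the factor $\prod_h\alpha_h^{a_h(a_h+1)/2}\beta_h^{a_h(a_h-1)/2}$, of total degree $|a|^2$. The rest of that term is bounded by $e^{O(|a|^2)}$. So $F$ is holomorphic near $\alpha=\beta=0$, and
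$$\log F(k)=\log F_0(k)+\sum_h\big(\alpha_h\xi_k(x_h,y_h)+\beta_h\xi_k(y_h,x_h)\big)+O(|\alpha|^2+|\beta|^2), \tag{8}$$
where
$$\xi_k(x,y)=\prod_j\Big(\frac{x-z_j}{y-z_j}\Big)^{k_j}.$$
For small nonzero $\alpha_h,\beta_h$ the surface is smooth. The sections (6) are then close to those of the sphere, so they define an element of $\mathcal N_g$.

<u>A space of polynomials</u> :

Call $B$ a *strip* if $D=2$ and one side equals 1. Strips are treated in §6. Until then we exclude them, so that all $n_\mu\le N-2$.

Let $V$ be the space of polynomials $H(x,y)$ of bidegree at most $(N-2,N-4)$ which vanish to order at least $m_j-2$ at each point $(z_j,z_j)$. For $N=3$ this means $V=0$.

The operator $T_i-T_j$ multiplies $\xi_k$ by $(x-y)(z_i-z_j)/((y-z_i)(y-z_j))$. Hence, for $\Lambda$ of order $p\ge3$,
$$\Lambda(\xi)=\frac{(x-y)^3}{\prod_j(y-z_j)^{m_j}}\,H_\Lambda,\qquad H_\Lambda\propto(x-y)^{p-3}\prod_j(x-z_j)^{k_j^0}(y-z_j)^{m_j-\nu_j-k_j^0}. \tag{9}$$
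The conditions following (4) show that $H_\Lambda\in V$.

Put $R=N-3$. For $1\le i\le R$, let $V_i$ be the space of polynomials $G(u,u)$ such that $(x-y)^{i-1}G(x,y)\in V$. These are the graded pieces of $V$ along the diagonal.

**Lemma 3** : *The $H_\Lambda$ span $V$. Moreover $\dim V=\delta$ and*
$$\dim V_i=d_i:=2\sum_\mu\min(n_\mu,i+1)-2i-3. \tag{10}$$

*Proof.* Put $p=i+2$ and $m_j'=\min(m_j,p-1)$. An element of $V_i$ has degree at most $2N-2p$ and is divisible by $\prod(u-z_j)^{m_j-m_j'}$. The quotient has degree at most $\sum m_j'-2p=d_i-1$.

The $H_\Lambda$ of order $p$ give as quotients all products $\prod(u-z_j)^{f_j}$ with $0\le f_j\le m_j'$ and $\sum f_j=d_i-1$. We claim that for $t\le d_i-1$ the products with $\sum f_j=t$ span all polynomials of degree at most $t$. An exponent vector of sum $t-1$ falls short of $m'$ by more than $2p$ in total. It can therefore be raised at two different indices, and the two linear factors span $1$ and $u$. The claim follows by induction on $t$.

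This proves (10) and the spanning statement. The identity $\sum_{l=1}^{N-1}\min(n,l)=nN-n(n+1)/2$ then gives $\sum d_i=\delta$. ∎

<u>The rank of the expansion</u> :

To each handle we attach four linear conditions on $H\in V$:
$$H(x_h,y_h)=H(y_h,x_h)=0,\qquad d\big(\alpha_hH(x,y)+\beta_hH(y,x)\big)\big|_{(x_h,y_h)}=0. \tag{11}$$
Let $r_g(V)$ be the number of independent conditions for $g$ generic handles. Any special choice of handles gives a lower bound for it. Multiplying $V$ by a fixed nonzero rational function only rescales $\alpha_h,\beta_h$, and so does not change $r_g$.

Replace $(\alpha,\beta)$ by $(\epsilon\alpha,\epsilon\beta)$. Consider the functions $\Lambda(\log F)$ for $p=2$ and $\epsilon^{-1}\Lambda(\log F)$ for $p\ge3$. Since $\log F_0$ is quadratic in $k$, they are holomorphic at $\epsilon=0$.

At $\epsilon=0$ the first group consists of the logarithms of the cross ratios of the $z_j$, and has rank $2D-3$. By (8), (9) and Lemma 3, the second group has rank $r_g(V)$ in the variables $x_h,y_h,\alpha_h,\beta_h$. This is the computation behind Terracini's lemma on secant varieties.

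The Jacobian is block triangular, and its rank cannot drop for small $\epsilon\neq0$. So $\mathcal N_g$ carries at least $2D-3+r_g(V)$ independent invariants. By Lemma 1,
$$\operatorname{codim}\mathcal N_g\le\delta-r_g(V). \tag{12}$$

## 5 Conditions imposed by the handles

For $N=3$ we have $\delta=0$ and nothing to prove, so let $N\ge4$. By (10), the sequence $d=(d_1,\dots,d_R)$ consists of odd numbers, with $d_1\ge3$ and $d_R=3$. Its successive differences are non-increasing and at least $-2$. Hence either all $d_i$ equal 3, or $d_2,\dots,d_{R-1}\ge5$. The exceptional boxes are those with $d=(5,3)$.

**Proposition** : *We have $r_g(V)=\min(4g,\delta)$, except possibly for $d=(5,3)$ and $g=2$, where $r_2(V)\ge7$.*

It suffices to treat $g=\lfloor\delta/4\rfloor$ and $g=\lceil\delta/4\rceil$, and also $g=1,3$ when $d=(5,3)$.

<u>Diagrams</u> :

Put $u=(x+y)/2$, $v=x-y$, $w=v^2$, and write $H=H_0(u,w)+vH_1(u,w)$. Then (11) says that $H_0+\lambda H_1$ is singular at a point of $(u,w,\lambda)$-space, with $\lambda=v(\alpha-\beta)/(\alpha+\beta)$.

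A *diagram* $S$ is a finite set of monomials $u^aw^b\lambda^e$ with $e\in\{0,1\}$. The value of $e$ divides it into two *layers*, and fixing $b$ as well gives a *row*. Write $r_g(S)$ for the number of conditions that $g$ generic singular points impose on its span. We use three rules, which hold equally for diagrams in the $(u,w)$-plane. The second is the cutting method of Dumnicki [17] and Draisma [18].

(a) *We have $r_g(V)\ge r_g(S_d)$, where $S_d=\{u^aw^b\lambda^e: 0\le a<d_{2b+e+1}\}$. Sliding the rows of any diagram so that they start at $a=0$ does not increase $r_g$.*

The substitutions $v\to tv$ and $u\to u_0+tu$ preserve the family of conditions, and rank can only drop in a limit. As $t\to0$, the first takes $V$ to $\bigoplus v^{i-1}V_i$. If the Wronskian of $V_i$ is nonzero at $u_0$, the second takes $V_i$ to the span of $1,u,\dots,u^{d_i-1}$. The same applies to the rows of any diagram.

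(b) *If an affine function $\varphi$ of the exponents is negative on $S'$ and positive on $S''$, then $r_{g'+g''}(S'\cup S'')\ge r_{g'}(S')+r_{g''}(S'')$.*

At a point $P$ of the torus, the conditions take the values $P^s(1,s)$ on the monomial with exponent $s$. Move the last $g''$ points along a one-parameter subgroup, so that after rescaling their entries in column $s$ are multiplied by $t^{\varphi(s)}$. Divide each column $s\in S''$ by $t^{\varphi(s)}$. As $t\to\infty$ the matrix becomes block diagonal.

(c) *The number $r_1(S)$ exceeds the affine dimension of $S$ by one.* This is read off from the same matrix.

After every cut we slide the rows back by rule (a).

<u>One layer</u> :

For $R\ge4$ we have
$$\frac{d_1+3}2\le d_2,\qquad \frac{d_i+3}2\le d_{i+2}\quad(i+4\le R), \tag{13}$$
and equality in the second requires $d_{i+4}=3$. This is clear if $d$ is constant. Otherwise the first inequality follows from $d_1\le d_2+2$ and $d_2\ge5$. The second is strict if $d_i\le d_{i+2}$. If $d_i>d_{i+2}$, then $d_{i+2}=d_{i+4}+4\ge7$ and $d_i\le d_{i+2}+4$, which gives the claim.

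**Lemma 4** : *Let $R\geq4$. Suppose a plane diagram of size $\ell$ has at least two rows, with lengths $(c,d_{i+2},d_{i+4},\dots)$ continued to the end of $d$. Assume that $0\le c\le d_i$ and that the lengths are not $(0,5)$. Then $t$ generic double points impose at least $\min(3t,\ell-1)$ conditions.*

*Proof.* While three or more rows remain, we clear the first row as follows. If its length is at least 2, cut off $\{1,u,w\}$ by $a+b\le1$. If its length is 1, cut off $\{1,w,uw\}$ by $a+2b\le3$. Clearing a row of length $c$ takes at most $(c+3)/2$ elements from the next row, which (13) allows.

We arrive at two rows, either $(c',3)$ with $0\le c'\le7$ or $(c',5)$ with $1\le c'\le9$. Now either triangle can be cut off, the second by $a\le b$. So we may subtract $(2,1)$ and $(1,2)$ freely. The numbers of elements left over are

- $3,1,2,0,1,2,0,1$ for $(c',3)$ with $c'=0,\dots,7$;
- $3,1,2,0,1,2,0,1,2$ for $(c',5)$ with $c'=1,\dots,9$.

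Each triangle contributes three conditions. By (c), one further point leaves at most one dimension of the remainder. ∎

<u>Two layers, $R\ge4$</u> :

Let $\ell_0=d_1+d_3+\cdots$ and $\ell_1=d_2+d_4+\cdots$ be the sizes of the layers. We claim that
$$\ell_0,\ \ell_1\ge\delta/4+2. \tag{14}$$
Let one layer have size $\ell$ and $r\ge2$ rows, and let the other have size $\ell'$. If $d$ is constant, then $3\ell-\ell'\ge6r-3\ge9$. Otherwise $\ell\ge3r+2$. Also $\ell'\le\ell+2r+3$, because $d_i\le d_{i+1}+2$ and $d_R=3$. So $3\ell-\ell'\ge4r+1\ge9$, and (14) follows.

Put $g_0\ge1$ handles at $\lambda=0$ and $g_1=g-g_0\ge1$ handles at $\lambda=\infty$. A handle of the first kind imposes a double point on $H_0$ and a simple point on $H_1$. One of the second kind does the opposite. Generic simple points impose independent conditions until the space is exhausted. So Lemma 4 gives
$$r_g(S_d)\ge\min(\ell_0,3g_0+g_1)+\min(\ell_1,g_0+3g_1). \tag{15}$$

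The right side equals $\min(4g,\delta)$ if $g+2g_0$ lies in the closed interval with ends $\ell_0$ and $4g-\ell_1$. The available values of $g+2g_0$ are $g+2,g+4,\dots,3g-2$. By (14), the interval meets $[g+2,3g-2]$ for both of our values of $g$. It therefore contains an available value, unless it is a single number of the wrong parity.

It remains to treat the case where $\delta=4g$ and $\ell_0-g$ is odd. Here $R$ is even. Cut off the tetrahedron $\{1,u,w,\lambda\}$ by $a+b+e\le1$, and do this $(d_1-1)/2$ times. The first row now has length 1. Next cut off the tetrahedron $\{1,w,\lambda,\lambda u\}$ by $a+2b+e\le2$. Each cut accounts for one handle and four conditions. The remaining layers are
$$\Big(d_3-\frac{d_1+1}2,\ d_5,\dots\Big),\qquad\Big(d_2-\frac{d_1+3}2,\ d_4,\dots\Big).$$
Their sizes are $3g_0+g_1$ and $g_0+3g_1$, where now
$$g_0=\frac{\ell_0-g-d_1}2,\qquad g_1=\frac{\ell_1-g-1}2 .$$
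These are integers whose sum is the number of remaining handles. By (14), $g_1\ge1$.

Suppose $R\ge6$. The cuts are possible by (13), and $d_3-(d_1+1)/2>0$. Put $s=\ell_0-d_1$. Concavity gives $2s\ge\ell_1+d_4\ge\ell_1+3$, and we also have $s\ge d_3+3\ge d_1-1$. Hence $4s\ge\delta+2$, so $g_0\ge1$. Lemma 4 applies to both remaining layers, and the argument for (15) gives full rank.

Suppose $R=4$. The sequences with $4\mid\delta$ are $(9,7,5,3)$, $(3,5,5,3)$, $(5,7,5,3)$ and $(3,3,3,3)$. Only the last two have the wrong parity. For $(5,7,5,3)$ the three cuts leave the layers $(2)$ and $(3,3)$. Two handles at $\lambda=\infty$ exhaust them, since $(3,3)$ splits into two triangles.

<u>The sequence $(3,3,3,3)$</u> :

Here $N=7$ and one side equals 5, and we work with $V$ itself. A simultaneous Möbius transformation of $x$ and $y$ does not change $r_g$. So we may put the two points with $m_j=5$ at $0$ and $\infty$. Then $x^{-3}V$ consists of the polynomials of bidegree at most $(2,3)$ in $x$ and $s=y/x$.

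Take $\beta_h=0$ and $(x_h,y_h)=(s_h,s_h^2)$, where the $s_h$ are the three cube roots of 2. In the coordinates $(x,s)$, a solution $H$ of (11) is singular at $(s_h,s_h)$ and vanishes at $(s_h^2,1/s_h)$. The quintic $H(s,s)$ has three double roots, so
$$H=(x-s)G,\qquad G=\sum_{i=0}^2(a_i+b_ix)s^i,$$
and $G$ vanishes at all six points. Reducing $G(s,s)$ and $s^2G(s^2,1/s)$ modulo $s^3-2$ gives
$$a_0+2b_2=a_1+b_0=a_2+b_1=0,\qquad a_0+b_2=a_1+2b_0=a_2+2b_1=0 .$$
Hence $G=0$ and $r_3(V)=12$.

<u>Small boxes</u> :

Let $R=3$, so that $d_1\le7$, $d_2\le5$ and $d_3=3$. A singular point of $h_1(u)+\lambda h_2(u)+wh_3(u)$ means
$$h_1=h_2=h_3=0,\qquad h_1'+\lambda h_2'+wh_3'=0 .$$
The last condition can be specialized to $h_i'=0$ for any $i$. So $r_g\ge\sum_i\min(d_i,g+g_i)$ for all nonnegative $g_i$ with $g_1+g_2+g_3=g$. For $g\le3$ a suitable choice gives $\min(4g,\delta)$, since all $d_i\ge g$. For $g=4$ take $(g_1,g_2,g_3)=(3,1,0)$.

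Let $R=2$. Up to a factor, $V$ consists of the polynomials of bidegree at most $(a,1)$ in $(x,s)$. Here $(a,s)=(3,y)$ if $d=(5,3)$. If $d=(3,3)$, a Möbius transformation as above gives $(a,s)=(2,y/x)$.

Take $\beta_h=0$. One double point imposes three conditions, and $(x-x_1)^2$ satisfies them without vanishing at $(x,y)=(y_1,x_1)$. So $r_1=4$. A polynomial singular at $(x_h,s_h)$ is divisible by $x-x_h$, with a quotient vanishing at that point. Hence $a$ double points force $H=0$, and $r_a=\delta$. When $a=3$, two double points leave a space of dimension two. It contains $(x-x_1)^2(x-x_2)(y-y_2)$, which is nonzero at $(y_1,x_1)$. So $r_2\ge7$.

Let $R=1$. Then $V$ consists of the quadratics in $x$, and $H(x_1)=H'(x_1)=H(y_1)=0$ forces $H=0$.

This proves the Proposition. ∎

## 6 Strips, exceptional boxes and arbitrary nets

By (7), (12) and the Proposition, two things remain for Theorem 1. We must treat strips, and show that $\mathcal N_2$ is not dense for the exceptional boxes.

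<u>Strips</u> :

Let the sides be $(1,n)$, so that $\delta=n-2$. Here we need the second order of the expansion. Consider
$$f(t)=\log\frac{F(1,t,0,n+1-t)}{F(0,t,1,n+1-t)},\qquad t=1,\dots,n .$$
A gauge factor only adds a constant to $f$. So $f$ modulo constants is an invariant of the net.

For each handle put $\eta_j=(x_h-z_j)/(y_h-z_j)$, $s_h=\eta_2/\eta_4$ and $\rho_h=\eta_1/\eta_3$. Then (8) gives
$$f(t)=\text{const}+\gamma t+\sum_h\big(a_hs_h^t+b_hs_h^{-t}\big)+O(|a|^2+|b|^2).$$
Here $e^\gamma$ is a cross ratio of the $z_j$, and $a_h,b_h$ are nonzero multiples of $\alpha_h,\beta_h$. At $b=0$ the theta series is the finite soliton sum. The quadratic term of $f$ is then
$$\frac12\sum_{h,l}c_{hl}\,a_ha_l(s_hs_l)^t,\qquad c_{hl}=\frac{(K_{hl}-1)(\rho_h\rho_l-1)}{(\rho_h-1)(\rho_l-1)},\qquad K_{hh}=0 .$$

Use $\gamma,a_h,b_h,s_h,y_h$ as coordinates. Generically $\partial c_{h1}/\partial y_h\ne0$. To see this, note that $c_{hl}$ is built from cross ratios, and put $z_2=0$, $z_4=\infty$, so that $x_h=s_hy_h$. Then $\rho_1$ depends on $y_1$, and hence so does $c_{11}=-(\rho_1+1)/(\rho_1-1)$. For $h\ne1$, $c_{h1}$ has a pole at $y_h=x_1$.

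Evaluate the Jacobian of $f$ at $b=0$, $a=\epsilon a^0$. Divide the $s_h$ column by $\epsilon a_h^0$ and the $y_h$ column by $\epsilon^2a_h^0$, and let $\epsilon\to0$. The limit is polynomial in $a^0$, so we may bound its generic rank by setting $a^0=(1,0,\dots,0)$. Together with the constants, its columns then span
$$1,\quad t,\quad s_h^t,\quad ts_h^t,\quad s_h^{-t},\quad(s_1s_h)^t\qquad(h=1,\dots,g).$$
For generic $s_h$ this is a confluent Vandermonde system, of rank $\min(n,4g+2)$. The rank is at least as large at nearby smooth surfaces. So $\mathcal N_g$ carries $1+\min(\delta,4g)$ independent invariants, and equality holds in (7).

<u>The exceptional boxes</u> :

Let $N=5$ and all $m_j\le2$. The obstruction is a Gale dual form of the fact that a space quintic of genus two lies on a quadric (compare [11, 19]).

The forms $\omega_{j,a}$ embed $W$ in the ten-dimensional algebra $J=\bigoplus_j\mathbf C[t]/(t^{m_j})$. Let $W^\perp$ be its four-dimensional orthogonal complement for the pairing $\sum_j\operatorname{Res}(f_jh_j\,t^{-m_j}dt)$. Consider the multiplication map
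$$\mathrm{Sym}^2W^\perp\to J \tag{16}$$
between spaces of dimension ten.

Suppose the net lies in $\mathcal N_2$. Because $m_j\le2$, any choice of the forms consists of Taylor coefficients for suitable local coordinates and trivializations of $L$. The bundle $L'=K_C\otimes L^{-1}(\sum m_jz_j)$ has degree 5, so $h^0(L')=4$. Its sections inject into $J$, and the residue theorem gives $W^\perp=H^0(L')$. Thus (16) factors through $H^0(L'^{\,2})$, which has dimension 9, and so (16) is singular.

For a generic subspace, however, (16) is invertible. The ten points $e_i$, $e_i+e_{i+1}$ ($i$ mod 4), $e_1+e_3$, $e_2+e_4$ of $\mathbf P^3$ lie on no quadric. This stays true when any of the pairs $e_i,\ e_i+e_{i+1}$ is replaced by the tangent vector at $e_i$ pointing to $e_{i+1}$. Making 0, 2 or 4 replacements gives an example for each of the three boxes.

So $\mathcal N_2$ is not dense, and Theorem 1 is proved. ∎

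<u>Proof of Theorem 2</u> :

We first realize the flags on a nodal curve. We then add nodes until it can be smoothed with the flags fixed, an idea familiar from [20].

The $N$ forms $\omega_{j,a}$ with $j\le D$ are independent, by (3) at $q=(n_1,\dots,n_D)$. So there is an isomorphism $W\cong H^0(\mathbf P^1,\mathcal O(N))$ which turns them into Taylor coefficients at distinct points $z_1,\dots,z_D$. This defines a rational normal curve $\Gamma\subset\mathbf P(W^*)$. The other $D$ flags give a curve $\Gamma'$ in the same way.

Choose $N+1$ generic points of $\Gamma'$. Through each of them pass a rational normal curve which also contains $N+1$ generic points of $\Gamma$. Glue these curves abstractly at the chosen points. The result $C_0$ has $N+3$ components and $(N+1)(N+2)$ nodes, so its genus is $N^2+2N$.

Let $L_0$ be the pullback of $\mathcal O(1)$. A section on $\Gamma$ extends uniquely to the connecting curves, and then to $\Gamma'$. So $H^0(L_0)=W$, and Riemann–Roch gives $h^1(L_0)=0$. The jets at the $z_j$ embed $W$ in $J=\bigoplus\mathbf C[t]/(t^{m_j})$. This point of the Grassmannian $Gr(N+1,2N)$ determines the flags.

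For a smooth unmarked point $y$, write $H^0(L_0(y))=W\oplus\mathbf C\sigma_y$, where $\sigma_y$ has residue 1 in a local frame. The $\sigma_y$ span $J/W$, because $L_0(\sum y_i-\sum m_jz_j)$ has $h^1=0$ once every component contains enough points $y_i$. The evaluations $\mathrm{ev}_x$ span $W^*$. So we can choose $N^2-1$ pairs $(x_h,y_h)$ whose tensors $\mathrm{ev}_{x_h}\otimes\sigma_{y_h}$ form a basis of $\mathrm{Hom}(W,J/W)$. Add $N^2-1$ further pairs close to these, with all points distinct.

Glue each $x_h$ to $y_h$, obtaining a nodal curve of genus $3N^2+2N-2$. Consider the sections $s$ of $L_0(\sum y_h)$ satisfying
$$\operatorname{Res}_{y_h}s=\alpha_h\,s(x_h)\quad\text{for all }h .$$
For small $\alpha$ they are exactly the sections
$$s=s_0+\sum_h\alpha_hs_0(x_h)\sigma_{y_h}+O(|\alpha|^2),\qquad s_0\in W .$$
Their jets therefore define a map from $\alpha$-space to the Grassmannian which is a submersion at 0. Its fibre through 0 has a tangent vector close to $(1,\dots,1,-1,\dots,-1)$. So this fibre contains a point near 0 with all $\alpha_h\ne0$. Near that point the conditions define line bundles $L_\alpha$ on the nodal curve, with $h^0=N+1$ and $h^1=0$.

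Now smooth all nodes in a one-parameter family. The marked points, the bundles $L_\alpha$ and the local frames extend over the family, since line bundles on curves are unobstructed. As $h^1=0$, the map to the Grassmannian extends holomorphically too. The implicit function theorem then gives a smooth curve and a line bundle with exactly the original subspace $W\subset J$. By (3) and Riemann's theorem, the sections (6) are the vertices of the given net. ∎

In geometric terms, the sphere supplies $2D-3$ invariants of the net through the positions of its punctures. Each handle adds four more, namely two positions and two amplitudes. Apart from the three exceptional boxes, these stay independent until they exhaust all the invariants of the net.
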